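\documentclass[prl,reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\GeV}{\text{\,GeV}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Summing All Channels of the Gravity Portal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dark matter scalar coupled linearly to the curvature decays into Standard Model particles. Bezrukov, Demidov and Gorbunov~\cite{BDG} showed that its tree-level three- and four-body rates are not enhanced by powers of its mass over the electroweak scale. We sum over all final states. At every loop order, and for any Higgs--curvature coupling, the total width written in terms of running couplings is enhanced neither by powers nor by logarithms of this ratio. We calculate it through next-to-next-to-leading order in the gauge, top Yukawa and Higgs couplings. A positivity bound covers final states of arbitrarily high multiplicity. We also give the leading widths for the doublet and fermion portals.
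\end{abstract}

\maketitle

Let the dark matter be a real singlet $\phi$ of mass $m_\phi$, whose $Z_2$ symmetry is broken only by the gravity portal of Refs.~\cite{Cata1,Cata2},
\begin{equation}
 \label{GP}
 \mathcal{L}=-\left(\tfrac12M_P^2+f+\xi_H\Op\right)R,\qquad f=\xi M\phi .
\end{equation}
Here $M_P=2.4\times10^{18}\GeV$, $\xi M\ll M_P$, and $\Op=H^\dagger H$. We keep the coupling $\xi_H$ of the Higgs doublet because loops generate it. The Standard Model (SM) is renormalized with the metric that appears in \eqref{GP}. After the rescaling $\tilde g_{\mu\nu}=(1+2f/M_P^2)g_{\mu\nu}$, the only term linear in $f$ is
\begin{equation}
 \label{int}
 \mathcal{L}_{\rm int}=\frac{f}{M_P^2}\,\Theta=\frac{\phi}{\Lambda}\,\Theta,
 \qquad \Lambda=\frac{M_P^2}{\xi M},
\end{equation}
where $\Theta$ is the trace of the SM energy-momentum tensor. There is no tree-level decay into two gravitons~\cite{Ema}. We work to order $1/\Lambda^2$ in the rate and neglect further Planck suppression. For $\xi_H=0$ and $m_\phi\gg v=246\GeV$, the two-body rates add up to
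\begin{equation}
 \Gamma_0=\frac{m_\phi^3}{8\pi\Lambda^2}.
\end{equation}

According to Refs.~\cite{Cata1,Cata2}, multi-body rates outgrow $\Gamma_0$ by powers of $m_\phi^2/v^2$. Ref.~\cite{BDG} found that these terms cancel at tree level in $\phi\to f\bar fV$, $hVV$ and $hhVV$, as the equivalence theorem~\cite{ET} requires. A power growth was later reported again for $\xi_H\neq0$~\cite{Sun}. Checks of single channels cannot settle the lifetime, because electroweak double logarithms survive in them~\cite{BKO}. The tree-level rate with one extra $W$ is about $\Gamma_0(g/4\pi)^2\ln^2(m_\phi^2/m_W^2)$. It diverges as $v\to0$, and at $m_\phi=10^{10}\GeV$ it is several times $\Gamma_0$. Every multiplicity and every loop order then matters.

The interaction \eqref{int} is also that of the radion~\cite{GRW} and the scalaron~\cite{GT,Shtanov}. From those studies one knows its classical reduction to a coupling to $\Op$, the tree-level widths, and the anomaly-induced decays into gauge bosons. Its renormalization in scalar QED was examined in Ref.~\cite{KK}. We are not aware of a complete calculation of even the first SM correction to the inclusive width of a heavy $\phi$.

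We find that \emph{at every order of perturbation theory $\Gamma/\Gamma_0$ has a finite limit as $v/m_\phi\to0$}. The limit is a polynomial in the $\overline{\rm MS}$ couplings at $\mu=m_\phi$, and its first three orders are
\begin{align}
 \label{main}
 \frac{\Gamma}{\Gamma_0}={}&\kappa^2\left(1+kr_1+k^2r_2\right)+k^2(\kappa a_1+a_0)\nonumber\\
 &+\frac{\Delta}{m_\phi^2}+\dots,\qquad k=\frac1{16\pi^2}.
\end{align}
The running parameter $\kappa$ is defined by \eqref{trace} below; classically $\kappa=1+6\xi_H$. The Higgs potential is $V_0+m_H^2\Op+\lambda\Op^2$, and we keep only the top Yukawa coupling $y$. With
\[
 C=\tfrac34g^2+\tfrac14g'^2,\qquad
 C_f=\tfrac83g_s^2+\tfrac34g^2+\tfrac{17}{36}g'^2 ,
\]
the coefficients are
\begin{align}
 r_1={}&20C-18y^2-24\lambda, \label{r1}\\
 r_2={}&(705-48\pi^2)\lambda^2+(828-36\pi^2)\lambda y^2\nonumber\\
 &-(960-144\zeta_3-36\pi^2)\lambda C\nonumber\\
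 &+\left(\tfrac{2565}{8}-\tfrac92\pi^2\right)y^4\nonumber\\
 &-\left(\tfrac{669}{4}-36\zeta_3-3\pi^2\right)y^2C_f\nonumber\\
 &-(384+36\zeta_3-12\pi^2)y^2C\nonumber\\
 &+\left(\tfrac{869}{4}-24\zeta_3-8\pi^2\right)C^2\nonumber\\
 &+\left(\tfrac{5345}{32}-\tfrac{129}{2}\zeta_3-\tfrac{19}{8}\pi^2\right)g^4\nonumber\\
 &-\left(\tfrac{10609}{96}-\tfrac{41}{2}\zeta_3-\tfrac{35}{24}\pi^2\right)g'^4, \label{r2}\\
 a_1={}&18y^2C_f-27y^4-\tfrac{57}{2}g^4+\tfrac{41}{2}g'^4, \label{a1}\\
 a_0={}&196g_s^4+\tfrac{361}{24}g^4+\tfrac{1681}{72}g'^4, \label{a0}\\
 \Delta={}&\kappa^2\left(3m_t^2+\tfrac52m_h^2-3m_W^2-\tfrac32m_Z^2\right)-2\kappa m_h^2 . \label{Delta}
\end{align}
The dots in \eqref{main} stand for terms of order $k^3$ and, up to logarithms, of order $kv^2/m_\phi^2$ and $v^4/m_\phi^4$. The leading term, $a_0$ and $\Delta$ correspond to known two-body rates. The new coefficients are $r_1$, $r_2$ and $a_1$. They sum all final states with up to four hard particles, together with the virtual corrections.

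For the derivation we start from the renormalized trace identity~\cite{CCJ,anomaly}. Up to a constant and to operators that vanish by the field equations,
\begin{align}
 \label{trace}
 \Theta={}&-\kappa\,\Box\Op+(2-\gamma)m_H^2\Op\nonumber\\
 &+\sum_i\frac{\beta_{g_i}}{2g_i}F_i^2-\frac{\beta_y}{y}\,Y-\beta_\lambda\Op^2 .
\end{align}
All operators are minimally subtracted, $Y=y\bar q_L\tilde Ht_R+\text{h.c.}$, and $\mu\,dm_H^2/d\mu=\gamma m_H^2$. At tree level \eqref{trace} gives
\begin{equation}
 \label{tree}
 \mathcal{M}(\phi\to X)=\frac{\kappa m_\phi^2-m_h^2}{\Lambda}\,\langle X|\Op|0\rangle
\end{equation}
for every final state $X$. These are the amplitudes of the renormalizable interaction $\phi H^\dagger H$, which explains the cancellations of Ref.~\cite{BDG}.

For the sum over $X$ we use the optical theorem. Write $\langle AB\rangle$ for the connected Euclidean correlator at momentum $Q$. Then, exactly in the SM couplings,
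\begin{equation}
 \label{optical}
 \Gamma=\frac{1}{m_\phi\Lambda^2}\,
 \text{Im}\,\langle\Theta\Theta\rangle\Big|_{Q^2=-m_\phi^2-i0}.
\end{equation}
The operators dropped from \eqref{trace} give contact terms, which have no imaginary part.

We now apply the large-momentum expansion theorem~\cite{OPE}. At any loop order, a two-point function at large $Q$ is a sum of vacuum averages of local operators. In the $\overline{\rm MS}$ scheme their coefficients are massless propagator integrals, expanded in integer powers of the mass parameters. Each coefficient is thus a power of $Q^2$ times a polynomial in $L=\ln(Q^2/\mu^2)$. As usual for inclusive rates, the expansion of a given diagram continues to timelike momenta far above its thresholds.

In the broken phase a factor of $v$ is an external $H$ line of zero momentum, so it belongs to the local operator. The coefficients are therefore those of the symmetric theory. Since $\Theta$ is gauge invariant, only gauge-invariant scalar operators contribute. Below dimension four the SM has just two of them, $1$ and $\Op$. Hence, up to logarithms in the remainder,
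\begin{equation}
 \label{OPE}
 \langle\Theta\Theta\rangle=Q^4P_0+Q^2\left(m_H^2P_1+\langle\Op\rangle P_2\right)+O(v^4).
\end{equation}
At each order the $P_j$ are polynomials in $L$, $\kappa$ and the dimensionless couplings. In \eqref{optical} we may choose $\mu=m_\phi$, so that $L=-i\pi$. The first term then contains no $v$, and the others vanish as $v/m_\phi\to0$. This establishes the all-order statement. It also shows that $P_0$ can be calculated in the massless, unbroken SM.

For the $\kappa^2$ terms we need $\Pi=\langle\Op\Op\rangle=\sum_nk^n\Pi_n$, because by \eqref{trace} and \eqref{optical}
\begin{equation}
 \label{ImPi}
 1+kr_1+k^2r_2+\dots=\frac{\text{Im}\,\Pi}{2\pi k}\bigg|_{L=-i\pi}.
\end{equation}
We use $d=4-2\eps$ and the Feynman gauge. Let $D_{1,\dots,5}$ be $p^2$, $(p-Q)^2$, $l^2$, $(l-Q)^2$, $(p-l)^2$, and let $[N]$ be the two-loop integral of $N/(D_1\cdots D_5)$. With $B$ the one-loop bubble, the standard integrals~\cite{CT} are
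\begin{gather*}
 [1]=6\zeta_3k^2/Q^2,\quad [D_{1,2,3,4}]=T,\quad [D_5]=B^2,\\
 [D_1D_4]=[D_2D_3]=S,\quad [D_5^2]=-\tfrac12Q^2B^2,\\
 B=ke^{-\eps L}\left(\frac1\eps+2+4\eps+\dots\right),\\
 T=k^2e^{-2\eps L}\left(\frac1{2\eps^2}+\frac5{2\eps}+\frac{19}2+\dots\right),\\
 S=-k^2Q^2e^{-2\eps L}\left(\frac1{4\eps}+\dots\right).
\end{gather*}
The other products of two different $D_j$ give scaleless integrals. A factor $1+O(\eps^2)$ per loop is absorbed in the measure, which does not affect renormalized quantities.

The one-loop Higgs self-energy is $(3y^2-2C)p^2B(p)$. Inserted in either line, it gives $(4C-6y^2)T$ for each of the two complex components of $H$. Gauge boson exchange gives
\[
 C\,[D_1+D_2+D_3+D_4-D_5-2Q^2],
\]
and the quartic vertex gives $-6\lambda B^2$. The bare correlator is therefore
\[
 2B+(16C-12y^2)T-(2C+12\lambda)B^2-24\zeta_3k^2C .
\]
Renormalization of the two operators multiplies it by $1+k\gamma_1/\eps$, where $\gamma=\sum_nk^n\gamma_n$ and
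\[
 \gamma_1=12\lambda+6y^2-6C .
\]
The poles $L/\eps$ cancel. Subtracting the local poles leaves
\begin{gather}
 \Pi_1=4-2L,\qquad \Pi_2=c-2r_1L-\gamma_1L^2,\nonumber\\
 c=(80-24\zeta_3)C-66y^2-48\lambda, \label{Pi2}
\end{gather}
with $r_1$ as in \eqref{r1}.

At three loops only the logarithms enter \eqref{ImPi}. We obtain them from the renormalization group, following the method used for the hadronic Higgs width~\cite{Chetyrkin}. The parameter $m_H^2$ is the source of $\Op$, and the overall divergence of $\Pi$ does not depend on $Q$. Its counterterm is therefore the $m_H^4$ counterterm of the vacuum energy, and $V_0-\frac12m_H^4\Pi$ does not depend on $\mu$. With $\mu\,dV_0/d\mu=m_H^4\sum_nk^nb_n$, this reads
\begin{equation}
 \label{RG}
 \left(\mu\frac{d}{d\mu}+2\gamma\right)\Pi=2\sum_nk^nb_n .
\end{equation}
Inserting \eqref{Pi2} gives $b_1=2$ and $b_2=16C-12y^2$, the known values~\cite{Martin2}.

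We take from the literature the two-loop $\gamma_2$~\cite{Martin2} and Martin's three-loop $b_3$~\cite{Martin3}. For three generations, regrouped in terms of $C$ and $C_f$, they are
\begin{align*}
 \gamma_2={}&-60\lambda^2-72\lambda y^2+96\lambda C-\tfrac{27}2y^4+15y^2C_f\\
 &+5C^2-\tfrac{95}8g^4+\tfrac{271}{24}g'^4,\\
 b_3={}&18\lambda^2+\tfrac{153}4y^4+\left(72\zeta_3-\tfrac{153}2\right)y^2C_f\\
 &+(108-216\zeta_3)y^2C+\left(96\zeta_3-\tfrac{147}2\right)C^2\\
 &+\left(\tfrac{1545}{16}-72\zeta_3\right)g^4-\tfrac{723}{16}g'^4 .
\end{align*}
We also need the one-loop running, $\mu\,dX/d\mu=k\dot X$:
\begin{gather*}
 \dot\lambda=24\lambda^2+12\lambda(y^2-C)-6y^4+2C^2+\tfrac14g'^4,\\
 \dot y=\tfrac92y^3-3C_fy,\\
 \dot g_s=-7g_s^3,\quad \dot g=-\tfrac{19}6g^3,\quad \dot g'=\tfrac{41}6g'^3 .
\end{gather*}
Define $\DD X=\frac12\dot X+\gamma_1X$. The $k^3$ term of \eqref{RG} is $\partial_L\Pi_3=\DD\Pi_2+\gamma_2\Pi_1-b_3$, so
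\begin{align*}
 \Pi_3={}&\text{const}+(\DD c+4\gamma_2-b_3)L\\
 &-(\DD r_1+\gamma_2)L^2-\tfrac13(\DD\gamma_1)L^3 .
\end{align*}
Equation \eqref{ImPi} then gives
\begin{equation}
 \label{r2RG}
 r_2=\tfrac12b_3-2\gamma_2-\tfrac12\DD c-\tfrac{\pi^2}{6}\DD\gamma_1 .
\end{equation}
Substituting
\begin{align*}
 \DD c={}&-1152\lambda^2-1368\lambda y^2+(1536-288\zeta_3)\lambda C\\
 &-549y^4+198y^2C_f+(876-144\zeta_3)y^2C\\
 &-(528-144\zeta_3)C^2-(190-57\zeta_3)g^4\\
 &+\left(\tfrac{392}3-41\zeta_3\right)g'^4,\\
 \DD\gamma_1={}&288\lambda^2+216\lambda(y^2-C)+27y^4-18y^2C_f\\
 &-72y^2C+48C^2+\tfrac{57}4g^4-\tfrac{35}4g'^4
\end{align*}
yields \eqref{r2}.

Three of its terms can be checked without $b_3$ or $\gamma_2$. To this order the diagrams linear in $\lambda$ factorize into $-3\lambda\Pi^2|_{\lambda=0}$. They contribute $-6\lambda(c+4r_1+\pi^2\gamma_1)|_{\lambda=0}$ to $r_2$, which reproduces the $\lambda y^2$ and $\lambda C$ terms. The $y^2g_s^2$ term comes from the QCD correction to the top loop in the Higgs self-energy~\cite{Chetyrkin},
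\[
 12k^2y^2g_s^2\,p^2\left(\tfrac{131}{12}-4\zeta_3-\tfrac{17}3L_p+L_p^2\right),
\]
where $L_p=\ln(p^2/\mu^2)$. A factor $e^{\delta L_p}$ in one line of $B$ multiplies its imaginary part by $\sin(\pi\delta)/[\pi\delta(1+\delta)]$. Hence $L_p\to-1$ and $L_p^2\to2-\pi^2/3$. The two insertions give $(-446+96\zeta_3+8\pi^2)y^2g_s^2$, again in agreement with \eqref{r2}.

For the anomaly, the second line of \eqref{trace}, three correlators enter at order $k^2$ in \eqref{main}. The first is $\langle F_i^2F_i^2\rangle=-4n_ikQ^4L$, where $n_i=8,3,1$ counts the gauge bosons. It gives $a_0=\frac12\sum_in_i(\dot g_i/g_i)^2$, which is \eqref{a0}. The other two describe the interference with $\Box\Op$. Let $C_i$ be the part of $C$ due to the $i$th group. The scalar triangle and seagull diagrams give
\begin{align}
 \langle\Op F_i^2\rangle={}&8C_i\big[\tfrac{d-5}{2}D_5(Q^2-D_3-D_4)\nonumber\\
 &\quad-(D_1-D_3-D_5)(D_2-D_4-D_5)\big]\nonumber\\
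 ={}&8C_i(2S-\eps Q^2B^2)\to24k^2C_iQ^2L , \label{OF}
\end{align}
where the arrow drops local terms. The top loop gives
\begin{equation}
 \langle\Op Y\rangle=12y^2S\to6k^2y^2Q^2L . \label{OY}
\end{equation}
Since $\Box\to Q^2$, the interference term of $\langle\Theta\Theta\rangle$ is $-12\kappa k^3(\dot C-y\dot y)Q^4L$. Dividing by $-2kQ^4L$ we get $a_1=6(\dot C-y\dot y)$, which is \eqref{a1}. All remaining correlators enter \eqref{main} at order $k^3$ or higher. In particular, $\langle\Op\,\Op^2\rangle$ starts at three loops and carries one $\beta$ function, while $\langle YY\rangle$ starts at two loops and carries two.

Equations \eqref{OF} and \eqref{OY} have no nonlocal poles, so the anomaly does not mix with $\Box\Op$ at one loop. Since $\Theta$ does not depend on $\mu$, it follows that $\mu\,d\kappa/d\mu=\gamma\kappa+O(k^3)$, as found for scalar QED in Ref.~\cite{KK}. If minimal coupling, $\kappa=1$, is imposed at a scale $\mu_0$, then to this accuracy $\kappa=m_H^2(m_\phi)/m_H^2(\mu_0)$ in \eqref{main}.

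For the first power correction we need the dimension-two terms of $\Pi$,
\[
 \frac{2}{Q^2}\left\{\left(1+\tfrac12k\gamma_1L\right)\langle\Op\rangle-2km_H^2L\right\},
\]
where one-loop constants are omitted. The coefficient $2/Q^2$ comes from the two single contractions of $\Op\Op$. Its logarithm is fixed by \eqref{RG}, and the last term comes from the mass expansion of $2B$. With $\langle\Op\rangle=v^2/2$ and $m_H^2=-m_h^2/2$, these terms add $(\gamma_1v^2/4+m_h^2)/m_\phi^2$ to \eqref{ImPi}. Multiplying by $(\kappa-m_h^2/m_\phi^2)^2$, see \eqref{tree}, gives \eqref{Delta} and completes the derivation of \eqref{main}.

This also tests \eqref{OPE} against a broken-phase calculation. To first order in $x_a=m_a^2/m_\phi^2$, the $hh$, $ZZ$, $WW$ and $t\bar t$ rates of Ref.~\cite{Cata2} sum to $\Gamma_0$ times
\[
 \tfrac14(1+2x_h)+\tfrac14(1-6x_Z)+\tfrac12(1-6x_W)+3x_t ,
\]
which equals $1+\Delta/m_\phi^2$ at $\kappa=1$.

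As an illustration take $g'=0.40$, $g=0.57$, $g_s=0.65$, $y=0.52$ and $\lambda=0$, which are typical of $\mu\sim10^{10}\GeV$. Then
\[
 \Gamma/\Gamma_0\simeq\kappa^2(1+0.0051-0.0011)+0.0001\,\kappa+0.0015 .
\]
For $\kappa=1$ the total is within one percent of $\Gamma_0$, although the tree-level three-body rate alone is several times larger. The minimum of \eqref{main} over $\kappa$ is $k^2a_0+O(k^3)$ at leading power. At this mass, tuning $\xi_H$ can therefore extend the lifetime only to about $700/\Gamma_0$.

For multiplicities of order $1/g^2$ or $1/\lambda$, an argument made order by order is not sufficient. Here we use positivity, as Zakharov did for multiparticle production~\cite{Zakharov}. Let $\rho(s)\ge0$ be the exact ratio $\Gamma/\Gamma_0$ at $m_\phi^2=s$. The dispersion relation with three subtractions gives
\begin{equation}
 \mathcal{A}(Q^2)\equiv-4\pi^2Q^2\frac{d^3\langle\Theta\Theta\rangle}{d(Q^2)^3}
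 =\int\frac{ds}{s}\,w\!\left(\frac{s}{Q^2}\right)\rho(s),
\end{equation}
with $w(u)=3u^3/(1+u)^4$. On the interval $3/2\le u\le6$ one has $w\ge162/625$. For any set $X$ of final states, $\Gamma_X\le\Gamma$, and so
\begin{equation}
 \label{bound}
 \frac1{\ln2}\int_m^{2m}\frac{dm_\phi}{m_\phi}\,\frac{\Gamma_X}{\Gamma_0}
 \le2.8\,\mathcal{A}\!\left(\tfrac23m^2\right).
\end{equation}
The right-hand side is a Euclidean short-distance quantity. From \eqref{Pi2}, with the couplings taken at $\mu=Q\gg v$,
\[
 \mathcal{A}=\kappa^2\left\{1+k\left(r_1+\tfrac32\gamma_1\right)\right\}+O(k^2).
\]
The bound assumes only the dispersion relation and the validity of perturbation theory at large spacelike momentum. It constrains the average over an octave in mass, not the value at each mass.

For the other portals of Ref.~\cite{Cata2}, which Ref.~\cite{BDG} does not treat, $f$ contains SM fields. We consider them at leading order in the couplings and for masses $m\gg v$, where the equivalence theorem applies. The use of field equations in \eqref{trace} remains legitimate, since it is a field redefinition of first order in $f$. The dark-sector part of $f\Theta$ is at least cubic in the $Z_2$-odd fields and does not contribute to tree-level decays. The relevant vertex is thus $-\kappa f\,\Box\Op/M_P^2$.

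An inert doublet has $f=\xi(H^\dagger\Phi+\text{h.c.})=\xi\sum_{a=1}^4h_a\Phi_a$ in real components. In units of $\xi\kappa/M_P^2$, the amplitude of $\Phi_a\to h_ah_bh_b$ is the squared invariant mass $s_{bb}$ of the pair if $b\ne a$, and $m^2$ if $b=a$. The phase-space average of $s_{bb}^2$ is $m^4/6$. With symmetry factors, the squared amplitudes sum to $\frac32\cdot\frac16m^4+\frac16m^4=\frac5{12}m^4$. The three-body phase space is $m^2/256\pi^3$, so
\begin{equation}
 \label{doublet}
 \Gamma_\Phi=\frac{5\,\xi^2\kappa^2m^5}{6144\,\pi^3M_P^4}.
\end{equation}
This replaces the $m^9/v^4$ growth of Ref.~\cite{Cata2}. It holds for every component, including the CP-odd one, which was taken there to be stable. For $\xi\kappa=1$, the condition $\Gamma^{-1}>10^{24}$\,s used there allows $m\lesssim10^6\GeV$ instead of $10^5\GeV$.

A Majorana singlet with $f=\xi(\bar\ell\tilde H\chi+\text{h.c.})/M^2$ decays into a lepton and the same three-scalar system. At invariant mass squared $xm^2$, that system has weight $5x^3m^6/3072\pi^3$. The spin average gives $m^2(1-x)/2$, and the remaining phase space is $m^2(1-x)\,dx/16\pi^2$. Summing over the four lepton and antilepton states, and using $\int_0^1x^3(1-x)^2dx=1/60$, we obtain
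\begin{equation}
 \label{fermion}
 \Gamma_\chi=\frac{\xi^2\kappa^2m^9}{9\cdot2^{16}\,\pi^5M^4M_P^4}.
\end{equation}

In all three portals the width of a heavy dark matter particle is thus finite as $v\to0$. For the doublet and the fermion we have shown this at leading order. For the scalar singlet it holds at every order, and the lifetime is given by \eqref{main}.

\end{document}
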